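# Deterministic Strategyproof Kidney Exchange for Three or More Hospitals

Claude

*Autonomous unpublished manuscript*

## Abstract

In multi-hospital kidney exchange, a hospital can hide patient–donor pairs and match them privately. Ashlagi, Fischer, Kash and Procaccia conjectured in 2010 that with three or more hospitals, no deterministic strategyproof mechanism has a constant approximation ratio. We disprove this conjecture. We give a deterministic, polynomial-time, strategyproof mechanism with ratio 7 for three hospitals and $5\binom n2$ for $n$ hospitals, regardless of the number of patients. We also show that, for every $n\ge3$, a randomized strategyproof mechanism achieves a ratio strictly below 2.

## 1. Introduction

### The model

There are $n$ hospitals. An instance is a graph $G$ whose vertex set is partitioned as $V=V_1\cup\dots\cup V_n$. Vertices are patient–donor pairs, and edges are feasible two-way exchanges. Vertices carry labels from a fixed ordered set. We write $G_i=G[V_i]$.

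A mechanism maps the reported graph to a matching. Hospital $i$ may *deviate* by hiding some of its vertices. After the mechanism runs, the hospital takes a maximum matching among its hidden and unmatched vertices. Its utility is the number of its vertices matched in either stage.

A deterministic mechanism is *strategyproof* (SP) if, for all $G$ and $i$, its output on $G$ covers at least as many vertices of $V_i$ as hospital $i$ obtains from any deviation, including the empty one. A randomized mechanism is *universally SP* if it is a fixed distribution over deterministic SP mechanisms. A mechanism has *ratio* $\rho$ if its (expected) output size is always at least $\mathrm{OPT}/\rho$, where $\mathrm{OPT}$ is the size of a maximum matching of $G$.

### Previous results

Ashlagi, Fischer, Kash and Procaccia [1] showed that no deterministic SP mechanism has ratio below 2, and they attained 2 for two hospitals. For every $n$, their randomized mechanism Mix-and-Match is universally SP with ratio 2. They left two questions about $n\ge3$.

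1. They called the deterministic case the "most enigmatic gap" and conjectured that no constant ratio is achievable. As restated in [3], the conjecture is that there is no such mechanism "even for three agents".
2. In the conference version, they offered the "unfounded guess" that the randomized lower bound for more than two hospitals is 2.

Caragiannis, Filos-Ratsikas and Procaccia [2] obtained ratio $3/2$ with a mechanism that is truthful in expectation, but only for two hospitals. Esfandiari and Kortsarz [3] gave a deterministic 2-approximation that is not SP: their guarantee allows a hospital to gain $2\lceil\log_2 n\rceil$ by deviating. Blum and Gölz [4] obtained approximate truthfulness for chains in a semi-random model.

To my knowledge, for no $n\ge3$ was a deterministic SP mechanism with bounded ratio known, and the best randomized ratio was 2.

### New results

**Theorem 1.** For every $n\ge3$ there is a deterministic, polynomial-time SP mechanism with ratio $5\binom n2$. For $n=3$ its ratio is 7. It remains SP if a hospital may also hide any edges incident to its vertices.

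**Theorem 2.** For every $n\ge3$ there is a universally SP mechanism with ratio $2-\frac{2}{n^3+n^2+n+1}$. For $n=3$ this is $39/20$.

Theorem 1 is the main result. It refutes the conjecture for every fixed number of hospitals. It does not give one constant that works for all $n$ simultaneously, and that question remains open. The improvement in Theorem 2 is small, but it shows that 2 is not the randomized optimum for any $n\ge3$.

### The idea

McElfresh and Dickerson [5], building on Hooker and Williams [6], bound the price of fairness with a hybrid rule. The rule follows a lexicographic priority until a gap exceeds a threshold $\Delta$, and then switches to a utilitarian objective. Its loss is therefore $O(\Delta)$. They do not consider incentives.

We use such a switch to bound the price of strategyproofness. Giving lexicographic priority to one hospital's exchanges is SP [1], but it can discard arbitrarily many exchanges between two other hospitals. We give each pair of hospitals a threshold $\Delta$ and a quota that grows once its potential for exchange exceeds $\Delta$.

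The threshold is computed from the internal matchings of the *other* hospitals, so neither member of the pair can move it. It is small enough that the loss can be charged to those internal matchings. It is also large enough that, when three pairs forming a triangle all have positive quotas, one pair can be served in full at no cost to the other two. This removes the odd-cycle obstruction to strategyproofness identified in [1].

## 2. Preliminaries

Let $\nu(H)$ be the matching number of a graph $H$. Put $\nu_i=\nu(G_i)$ and $I=\sum_i\nu_i$. From now on, a *pair* is a set $ij=\{i,j\}$ of two hospitals. An edge between $V_i$ and $V_j$ is a *cross edge of type* $ij$.

A set $X\subseteq V_i$ is *spare* if $\nu(G_i-X)=\nu_i$. A *trade* is a matching $S$ of cross edges such that $V(S)\cap V_i$ is spare for every $i$. Subsets of trades are trades.

A *completion* of a trade $S$ adds a maximum matching of each $G_i-V(S)$. It has $I+|S|$ edges and covers $2\nu_i+|V(S)\cap V_i|$ vertices of $V_i$. Conversely, if $N$ is a union of maximum matchings of the $G_i$, then every matching of $G-V(N)$ is a trade.

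For $X\subseteq V_i$, define
$$\mathrm{val}_i(X)=|X|+2\nu(G_i-X).$$
Suppose the mechanism's cross edges cover exactly $X$ in $V_i$. Whatever $i$ reported, its utility is at most $\mathrm{val}_i(X)$, because all its other matched vertices are matched within $G_i-X$.

**Lemma 1.** Every $X\subseteq V_i$ contains a spare set $Y$ with $\mathrm{val}_i(X)\le2\nu_i+|Y|$.

*Proof.* Start from a maximum matching of $G_i-X$, and augment it $t=\nu_i-\nu(G_i-X)$ times to obtain a maximum matching of $G_i$. Each augmentation covers two new vertices. The set $Y$ of vertices of $X$ that remain uncovered is spare, and $|Y|\ge|X|-2t$. ∎

We use three standard facts about matroids; see [7].

* **Edmonds–Fulkerson.** The vertex sets of the maximum matchings of a graph are the bases of a matroid. The spare subsets of $V_i$ are thus the independent sets of the dual matroid for $G_i$. We denote its rank function by $r_i$.
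* **Rado–Perfect.** Given a bipartite graph and a matroid on one side, the subsets of the other side that can be matched onto an independent set form a matroid.
* **Edmonds.** For two matroids on $W$ with rank functions $r$ and $r'$, the largest common independent set has size $\min_{Z\subseteq W}\,[r(Z)+r'(W\setminus Z)]$. It can be found in polynomial time from independence oracles.

### Trades with one hospital

Fix a hospital $c$, and let $L$ be the set of the other hospitals. For $x\in\mathbb Z_{\ge0}^L$, let $\Phi_c(x)$ be the largest size of a trade that has at most $x_j$ edges of type $cj$ for each $j\in L$, and no other edges.

For $J\subseteq L$, let $x^J$ agree with $x$ on $J$ and be zero elsewhere. The vectors $x^{<j}$ and $x^{\le j}$ are defined in the same way. We write $\vee$ and $\wedge$ for coordinatewise maximum and minimum.

The next lemma is a version, with quotas, of the serial tie-breaking in [1]. Part (b) uses the standard greedy argument for polymatroids.

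**Lemma 2.**

(a) $\Phi_c(x\vee y)+\Phi_c(x\wedge y)\le\Phi_c(x)+\Phi_c(y)$.

(b) Let $d_j=\Phi_c(x^{\le j})-\Phi_c(x^{<j})$. Then $0\le d_j\le x_j$ and $\sum_jd_j=\Phi_c(x)$. There is a trade with exactly $d_j$ edges of type $cj$ for every $j\in L$ and no other edges, and it can be found in polynomial time.

*Proof.* Consider two matroids on $W=V\setminus V_c$. In the first, a set is independent if it can be matched onto a spare subset of $V_c$. Let $r$ be its rank function. In the second, a set is independent if it meets each $V_j$ in a spare set of size at most $x_j$.

The common independent sets are exactly the sets of endpoints in $W$ of the trades defining $\Phi_c(x)$. Therefore
$$\Phi_c(x)=\min_{Z\subseteq W}\psi(x,Z),\qquad \psi(x,Z)=r(Z)+\sum_{j\in L}\min\{x_j,\ r_j(V_j\setminus Z)\}.$$

For (a), it suffices to show
$$\psi(x\vee y,Z\cup Z')+\psi(x\wedge y,Z\cap Z')\le\psi(x,Z)+\psi(y,Z').$$
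The terms involving $r$ satisfy this by submodularity. For the terms indexed by $j$, consider how the two minima on the right are attained.

* If both are attained by the quotas, use $\max(x_j,y_j)+\min(x_j,y_j)=x_j+y_j$.
* If both are attained by the ranks, use the submodularity of $r_j$.
* If one is a rank and the other a quota, bound the first term on the left by $r_j(V_j\setminus(Z\cup Z'))$, which is at most either rank. Bound the second by $\min(x_j,y_j)$, which is at most either quota.

For (b), the bounds on $d_j$ follow from the definition of $\Phi_c$, and the sum telescopes. Write $d(J)=\sum_{j\in J}d_j$. For $j\in J$, applying (a) to $(x^J)^{\le j}$ and $x^{<j}$ gives
$$d_j\le\Phi_c\big((x^J)^{\le j}\big)-\Phi_c\big((x^J)^{<j}\big).$$
Summing over $j\in J$ gives $d(J)\le\Phi_c(x^J)$.

Now fix $Z\subseteq W$ and put $J=\{j:r_j(V_j\setminus Z)<d_j\}$. Then
$$\psi(d,Z)\ge\psi(x^J,Z)+d(L\setminus J)\ge\Phi_c(x^J)+d(L\setminus J)\ge d(L).$$
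Thus $\Phi_c(d)=d(L)$, and a trade attaining this value has the required counts.

Spareness is tested by computing maximum matchings. Independence in the first matroid is tested by matroid intersection. All the computations are therefore polynomial. ∎

## 3. The deterministic mechanism

Fix an order on the pairs. For each pair $e$, compute the following from the reported graph:

* $m_e$, the largest size of a matching of edges of type $e$, which need not be a trade;
* the threshold $\Delta_e=4\max_{k\notin e}\nu_k$;
* a rounding term $\sigma_e$, equal to 1 if $e$ contains hospital 1 and to 0 otherwise.

Pair $e$ *beats* pair $f$ if $m_e>m_f$, or if $m_e=m_f$ and $e$ precedes $f$. A pair is *leading* if it beats every pair disjoint from it. For $n=3$, all pairs are leading. The *quota* of $e$ is
$$q_e=\begin{cases}\max\left\{0,\left\lfloor\dfrac{m_e-\Delta_e+\sigma_e}{3}\right\rfloor\right\}&\text{if $e$ is leading,}\\[2mm]0&\text{otherwise.}\end{cases}$$

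A pair is *active* if $q_e\ge1$. Any two active pairs intersect. So if the set $A$ of active pairs is nonempty, it has exactly one of two forms, and in each we define a *hub*.

* **Star:** some hospital belongs to all active pairs. The hub is the lowest-numbered such hospital.
* **Triangle:** $A$ consists of the three pairs on three hospitals. The hub is the one of these three with the largest $\nu_i$, with ties going to the lowest number.

The mechanism has three steps.

1. **Main step.** If $A=\emptyset$, let $S_0=\emptyset$. Otherwise let $c$ be the hub, and compute the numbers $d_j$ of Lemma 2 for $x=(q_{cj})_{j\ne c}$. Let $S_0$ be a trade with exactly $d_j$ edges of type $cj$ for each $j\ne c$, and exactly $q_e$ edges of each type $e$ not containing $c$.
2. **Fallback.** If $S_0\ne\emptyset$, let $S=S_0$. Otherwise let $S$ be a one-edge trade whose type is earliest in the order, or let $S=\emptyset$ if no one-edge trade exists.
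3. Output a completion of $S$.

All remaining choices are made in any deterministic way.

For a star, Lemma 2 provides $S_0$. The next lemma provides it for a triangle.

**Lemma 3.** Suppose $A=\{cj,ck,jk\}$ and the hub is $c$. Then the trade $S_0$ exists and can be found in polynomial time.

*Proof.* Put $\alpha=d_j\le q_{cj}$, $\beta=d_k\le q_{ck}$ and $\gamma=q_{jk}\ge1$. Lemma 2 gives a trade $T$ with $\alpha$ edges of type $cj$ and $\beta$ edges of type $ck$.

Let $N$ be the set of internal edges of a completion of $T$, and let $H=G-V(N)$. Then $T$ lies in $H$, and every matching of $H$ is a trade. It suffices to find a matching in $H$ with $\alpha,\beta,\gamma$ edges of types $cj,ck,jk$ respectively.

Let $b_e$ be the largest size of a matching of type $e$ in $H$. Every active pair satisfies $m_e\ge3q_e+\Delta_e-\sigma_e$, and $N$ covers $2\nu_i$ vertices of $V_i$. Hence
$$\begin{aligned}
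b_{cj}&\ge3\alpha-\sigma_{cj}+4\nu_k-2\nu_c-2\nu_j,\\
b_{ck}&\ge3\beta-\sigma_{ck}+4\nu_j-2\nu_c-2\nu_k,\\
b_{jk}&\ge3\gamma-\sigma_{jk}+4\nu_c-2\nu_j-2\nu_k.
\end{aligned}\tag{1}$$

We use the following *extension rule*. Let $e\in A$, and let $M$ be a matching of $H$ that uses only the other two types in $A$. If $b_e\ge|M|+t$, then $t$ edges of type $e$ can be added to $M$. Indeed, each edge of $M$ has only one endpoint in the hospitals of $e$, so it meets at most one edge of a given matching of type $e$.

The rounding terms of a triangle sum to at most 2. Adding the inequalities (1) gives
$$b_{cj}+b_{ck}+b_{jk}\ge3(\alpha+\beta+\gamma)-2.$$
By integrality, $b_e\ge\alpha+\beta+\gamma$ for some $e\in A$. If $e=jk$, extend $T$ and we are done.

Otherwise assume by symmetry that $e=cj$. By the extension rule, it suffices to find a matching of $H$ with $\beta$ edges of type $ck$ and $\gamma$ edges of type $jk$. Since $\nu_c\ge\nu_j,\nu_k$ and $\gamma\ge1$, the inequalities (1) give $b_{jk}\ge3\gamma-1\ge\gamma$ and
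$$b_{ck}+2b_{jk}\ge3\beta+6\gamma-3+6(\nu_c-\nu_k)\ge3(\beta+\gamma).$$
If $b_{jk}\ge\beta+\gamma$, extend the $\beta$ edges of $T$ of type $ck$. If not, then $b_{ck}\ge\beta+\gamma$, and we extend any matching of $\gamma$ edges of type $jk$ in $H$. Each step is a matching computation. ∎

The mechanism is thus well defined and runs in polynomial time. Its main step uses at most $q_e$ edges of each type $e$.

## 4. Strategyproofness

Fix $G$ and a hospital $i$. Let $G'$ be obtained from $G$ by deleting some vertices of $V_i$ and some edges incident to $V_i$. Primes denote quantities computed on $G'$.

**Lemma 4.** If $i\in e$, then $q'_e\le q_e$. If $i\notin e$, then $q'_e\ge q_e$.

*Proof.* If $i\in e$, then $m'_e\le m_e$, while $\Delta_e$ and all $m_f$ with $f\cap e=\emptyset$ are unchanged. If $i\notin e$, then $m_e$ is unchanged, while $\Delta_e$ and all other $m_f$ can only decrease. ∎

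**Lemma 5.** Suppose $G$ has hub $c\ne i$, and $ic$ is active in $G'$. Then $c$ is also the hub of $G'$.

*Proof.* Suppose first that $A'$ is a triangle, on hospitals $i,c,k$. By Lemma 4, both $ic$ and $ik$ lie in $A$. Since $ik$ avoids the hub $c$, the set $A$ is not a star, so it is the same triangle. As $\nu'_i\le\nu_i$ while $\nu_c$ and $\nu_k$ are unchanged, $c$ remains the hub.

Suppose next that $A'$ is a star. Its hub is $i$ or $c$. If some pair of $A'$ avoids $i$, the hub is $c$. Otherwise, Lemma 4 shows that every pair of $A$ contains $i$ and that $A'\subseteq A$. Then $A$ is a star, so every pair of $A$ also contains its hub $c$. Thus $A=A'=\{ic\}$, and the hubs agree. ∎

Let $g$ be the number of edges of $S$ that meet $V_i$. Under truthful reporting, the mechanism covers $2\nu_i+g$ vertices of $V_i$.

Let $X=V(S')\cap V_i$, and choose $Y\subseteq X$ by applying Lemma 1 in the true graph $G_i$. Let $T$ be obtained from $S'$ by removing the edges that meet $X\setminus Y$. The other hospitals' internal graphs are unchanged, so $T$ is a trade in $G$.

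Let $R$ be the set of edges of $T$ that meet $V_i$. The deviation yields utility at most $2\nu_i+|R|$. We must show that $g\ge|R|$, and we may assume $R\ne\emptyset$.

**Case 1: $S'$ comes from the main step.** Let $R_j$ be the set of edges of $R$ of type $ij$. By Lemma 4,
$$|R_j|\le q'_{ij}\le q_{ij}.\tag{2}$$
In particular, $A\ne\emptyset$. Let $c$ be the hub of $G$, and let $x=(q_{cj})_{j\ne c}$. Throughout, $\Phi_c$ is computed in $G$. Recall that $S_0\subseteq S$.

If $c=i$, then $S_0$ has $\Phi_i(x)$ edges meeting $V_i$. By (2), $\Phi_i(x)\ge|R|$, as required.

Now let $c\ne i$. For $j\notin\{i,c\}$, the trade $S_0$ has $q_{ij}\ge|R_j|$ edges of type $ij$. It remains to show that $d_i\ge|R_c|$, and we may assume $R_c\ne\emptyset$. By Lemma 5, $c$ is then the hub of $G'$.

Put $x'=(q'_{cj})_{j\ne c}$ and $y=(x')^{<i}$. The trades that define $\Phi_c(y)$ do not involve hospital $i$, so they are the same in $G$ and $G'$. By telescoping, $S'$ has exactly $\Phi_c(y)$ edges of types $cj$ with $j<i$. These edges and $R_c$ all lie in $T$, so together they form a trade in $G$. With (2), this gives
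$$\Phi_c(y\vee x^{\le i})\ge\Phi_c(y)+|R_c|.$$
Lemma 4 gives $y\wedge x^{\le i}=x^{<i}$. By Lemma 2(a),
$$d_i=\Phi_c(x^{\le i})-\Phi_c(x^{<i})\ge\Phi_c(y\vee x^{\le i})-\Phi_c(y)\ge|R_c|.$$

**Case 2: $S'$ comes from the fallback.** Then $S'_0=\emptyset$, and $R=S'$ is a one-edge trade in $G$ of some type $e\ni i$. Since $G$ has a one-edge trade, $S\ne\emptyset$.

Suppose for contradiction that $g=0$. Then $S$ contains an edge of some type $f\not\ni i$. That edge is also a one-edge trade in $G'$.

* Suppose $S$ comes from the main step. Then $q'_f\ge q_f\ge1$. If $f$ contains the hub of $G'$, the largest trade at that hub within the quotas is nonempty. If it does not, $S'_0$ has $q'_f$ edges of type $f$. Either way $S'_0\ne\emptyset$, a contradiction.
* Suppose $S$ comes from the fallback. Then $f$ precedes $e$, so the fallback on $G'$ would not have chosen type $e$. This is again a contradiction.

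Hence $g\ge1=|R|$, and the mechanism is SP. ∎

## 5. The approximation ratio

Put $s=|S|$ and $s_0=|S_0|\le s$. The output has $I+s$ edges.

If $s=0$, no one-edge trade exists. The output is then a maximal matching, so $\mathrm{OPT}\le2I$. Assume from now on that $s\ge1$.

Let $M_0=N\cup S_0$ be a completion of $S_0$, where $N$ is its set of internal edges. Call a pair $e$ *full* if $S_0$ has exactly $q_e$ edges of type $e$. We use three observations.

(i) Every internal edge meets $V(N)$, because $N$ is maximum within each hospital.

(ii) If $e$ is leading, then $m_e\le3q_e+\Delta_e+2-\sigma_e$, by the definition of $q_e$.

(iii) If $e$ is not full, then every edge of type $e$ meets $V(M_0)$. Indeed, such a pair contains the hub $c$. An edge of type $e$ disjoint from $M_0$ could be added to the edges of $S_0$ at $c$. This would give a trade of size $\Phi_c(x)+1$ within the quotas $x=(q_{cj})_{j\ne c}$, which is impossible.

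**General $n$.** Let $e$ be the pair that beats all others. It is leading. If $e$ is full, (ii) gives
$$m_e\le3s+4I+2\le4I+5s.$$
If $e$ is not full, (iii) gives $m_e\le2I+2s$. A matching has at most $I$ internal edges and at most $m_e$ cross edges of each type. Therefore
$$\mathrm{OPT}\le I+\binom n2(4I+5s)\le5\binom n2(I+s).$$

**Three hospitals.** Let $u$ be the number of pairs that are not full. These pairs contain the hub, so $u\le2$. Let $U$ be the set of vertices owned by the hospitals in these pairs.

Fix a maximum matching of $G$. By (i) and (iii), at most $2I+|V(S_0)\cap U|$ of its edges are internal or of a type that is not full.

For $n=3$, every pair is leading and $\sum_e\Delta_e=4I$. The three numbers $2-\sigma_e$ are $1,1,2$, so their sum over the full pairs is at most $4-u$. Applying (ii) to the full pairs gives
$$\mathrm{OPT}\le6I+\Big(|V(S_0)\cap U|+3\sum_{e\text{ full}}q_e\Big)+4-u.$$

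An edge of $S_0$ of a full type has at most $u$ endpoints in $U$, so it contributes at most $3+u$ to the expression in parentheses. Every other edge of $S_0$ contributes 2. Since $s\ge\max\{1,s_0\}$,
$$\mathrm{OPT}\le6I+(3+u)s_0+(4-u)\le6I+7s\le7(I+s).$$
This completes the proof of Theorem 1. ∎

The bound 7 is exact for this mechanism. If $G$ consists of seven disjoint edges with $(m_{12},m_{13},m_{23})=(4,1,2)$, the output has one edge.

## 6. A randomized ratio below 2

In this section, deviations hide vertices only. We use the following result.

**Theorem (Ashlagi et al. [1]).** For every bipartition $\Pi$ of the hospitals, there is a deterministic SP mechanism $\mathrm{Match}_\Pi$ that returns a largest matching among those that are maximum within every $G_i$ and whose cross edges all cross $\Pi$.

We mix these mechanisms with others that can break internal matches.

### Bridge mechanisms

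Choose a maximum matching of each $G_i$ by a rule that depends only on $G_i$, and let $N$ be their union. For hospitals $j$ and $k$, possibly equal, a *$(j,k)$-bridge* is a path $a,u,v,b$ such that $a\in V_j$, $b\in V_k$, $u<v$, and $uv$ is an edge of $N$ inside a hospital other than $j$ and $k$.

Mechanism $B_{jk}$ selects a set of vertex-disjoint $(j,k)$-bridges as follows.

* If $j\ne k$, it selects a largest set whose ends form spare sets in $V_j$ and $V_k$.
* If $j=k$, it selects a set that maximizes $\mathrm{val}_j(X)$, where $X$ is the set of ends.

For each selected bridge it replaces $uv$ by $au$ and $vb$. It keeps the other edges of $N$ outside hospitals $j$ and $k$. Within each of these two hospitals, it takes a maximum matching of the remaining vertices.

**Lemma 6.** $B_{jk}$ is SP. If there are $t$ vertex-disjoint $(j,k)$-bridges whose ends are not covered by $N$, it outputs at least $I+t$ edges.

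*Proof.* A hospital $i\notin\{j,k\}$ receives $2\nu_i$ when truthful. After any deviation, its set $X$ of externally matched vertices has a perfect matching in $G_i$. Hence $\mathrm{val}_i(X)\le2\nu_i$.

A deviation by $j$ can only remove bridges. If $j=k$, this cannot increase the maximum of $\mathrm{val}_j$, which is exactly what $j$ receives when truthful. If $j\ne k$, apply Lemma 1 to the ends in $V_j$ selected after the deviation. The selected bridges that end in the resulting set $Y$ are a feasible selection in $G$. So truthful reporting gives at least $2\nu_j+|Y|$, which bounds the utility of the deviation. The argument for $k$ is the same.

For the size bound, note that the ends of the $t$ given bridges form spare sets. If $j\ne k$, the mechanism selects at least $t$ bridges, and each adds one edge. If $j=k$, the output has $I-\nu_j+\mathrm{val}_j(X)/2$ edges, and $\mathrm{val}_j(X)\ge2\nu_j+2t$. ∎

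### Proof of Theorem 2

Put
$$\varepsilon=\frac{n}{n^2+n+1},\qquad\eta=\frac{\varepsilon}{2n^2}.$$
With probability $\varepsilon$, run $B_{jk}$ for a uniformly random $(j,k)\in\{1,\dots,n\}^2$. Otherwise, run $\mathrm{Match}_\Pi$ for a uniformly random bipartition with sides of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. This mechanism is universally SP.

The symmetric difference of $N$ and a maximum matching contains $\mathrm{OPT}-I$ vertex-disjoint $N$-augmenting paths. Each contains a cross edge, since $N$ is maximum within each hospital. Among these paths, let

* $t_1$ be the number with exactly one cross edge;
* $t_2$ be the number of length three with two cross edges;
* $t_3$ be the number of the others.

Each path of the third kind contains at least two edges of $N$. Thus
$$\mathrm{OPT}=I+t_1+t_2+t_3,\qquad t_2+2t_3\le I.$$

Augmenting along a path of the first kind adds one cross edge and preserves the number of internal edges in every hospital. Two given hospitals are separated by $\Pi$ with probability $\lfloor n^2/4\rfloor/\binom n2\ge\frac{n+1}{2n}$. So the expected size of $\mathrm{Match}_\Pi$ is at least $I+\frac{n+1}{2n}t_1$.

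Each path of the second kind is a $(j,k)$-bridge for some $(j,k)$. By Lemma 6, the expected size of $B_{jk}$ is at least $I+t_2/n^2$.

Our choice of $\varepsilon$ gives $(1-\varepsilon)\frac{n+1}{2n}=\frac12+\eta$. The expected output size $E$ therefore satisfies
$$E\ge I+\left(\tfrac12+\eta\right)t_1+2\eta t_2.$$
Since $\eta<1/6$,
$$E-\left(\tfrac12+\eta\right)\mathrm{OPT}\ \ge\ \left(\tfrac12-\eta\right)(I-t_2)-\left(\tfrac12+\eta\right)t_3\ \ge\ \left(\tfrac12-3\eta\right)t_3\ \ge\ 0.$$
Finally, $\left(\tfrac12+\eta\right)^{-1}=2-\frac{2}{n^3+n^2+n+1}$. ∎

## 7. Remaining questions

The optimal deterministic ratio now lies between 2 and 7 for three hospitals, and between 2 and $5\binom n2$ in general. It remains open whether it must grow with $n$, and whether the optimal randomized ratio tends to 2.
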